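\documentclass[11pt,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amssymb, amsthm}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{assumption}{Working assumption}
\newtheorem*{Mtheorem}{Main Theorem}

\begin{document}

\title[Frobenius stability of the tangent bundle of $G/P$]{A direct proof of the Frobenius stability of the tangent bundle of $G/P$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $P$ be a parabolic subgroup of an almost simple simply-connected group $G$ in characteristic $p>0$, with $p>2$ in types $B$, $C$, $F_4$ and $p>3$ in type $G_2$. Biswas, Chaput and Mourougane deduced from the complex case that $T(G/P)$ is Frobenius stable for the anticanonical polarization. We give a short direct proof, based on Weyl's dimension formula, a pairing of roots by reflections, and restriction to a rational curve. It uses no stability or simplicity theorem from characteristic zero.
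\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field, $G$ an almost simple simply-connected algebraic group over $k$, and $P\subsetneq G$ a reduced parabolic subgroup. Stability will always mean slope stability for the anticanonical polarization of $G/P$. Over $\mathbb{C}$, the K\"ahler--Einstein metric of $G/P$ makes $T(G/P)$ polystable. This bundle is also simple, by Azad and Biswas \cite{AB} and, in types $ADE$, by Boralevi \cite{Bo}; so it is stable. Xu and Zhuang \cite{XZ} have recently proved polystability algebraically for all K-semistable Fano varieties in characteristic zero, by a much longer argument than the one needed here.

In characteristic $p>0$, Biswas, Chaput and Mourougane \cite{BCM} proved that all iterated Frobenius pull-backs of $T(G/P)$ are stable, provided $p>2$ in types $B$, $C$, $F_4$ and $p>3$ in type $G_2$. They lift invariant subbundles to $\mathbb{C}$ and apply the complex theorem, which gives polystability. To reach stability they linearize the stable summands and use Demazure's description of the vector fields on $G/P$. The Frobenius pull-backs then require Cartier descent and the tensor product theorem of Ramanan and Ramanathan.

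This note proves the same theorem without any of these tools. The method has two parts. First, Weyl's dimension formula expresses the slope inequality for an invariant subbundle as the positivity of a sum over pairs of roots, and a reflection matches each negative term of this sum with a larger positive one. Second, this inequality forces any Frobenius pull-back of $T(G/P)$ to be a direct sum of translates of one stable subsheaf. On a suitable rational curve the line bundle of top degree occurs only once, so there is only one translate. No reduction to characteristic zero is made, and the same argument reproves the theorem in characteristic zero.

Several ingredients are borrowed. The volume formula \eqref{eq:volume} goes back to Borel and Hirzebruch \cite{BH}, and over $\mathbb{C}$ the resulting slope formula appears in \cite[\S 1.1]{Co}. Lemma \ref{lem:closed} and the description of invariant subbundles in Lemma \ref{lem:frobenius} are observations from \cite{BCM}, proved again below. Lemma \ref{lem:sum} is a form of the standard socle argument for homogeneous bundles; compare \cite{Ro,Bi,BCM}. Restriction to minimal rational curves is a familiar way to study stability of tangent bundles \cite{Hw}. What we have not found elsewhere is the direct proof of the slope inequality (Propositions \ref{prop:defect} and \ref{prop:inequality}) and the count which ends the proof.

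\section{The tangent bundle of $G/P$}

In this section the characteristic $p>0$ is arbitrary. Put $X=G/P$ and $n=\dim X$. Let $o\in X$ be the base point, and let $\fp\subset\fg$ be the Lie algebras of $P$ and $G$. Choose a maximal torus and a Borel subgroup $T\subset B\subset P$. Let $R$ be the root system, ordered so that the roots of $B$ are \emph{negative}, and let $\rho$ be half the sum of the positive roots. Fix a scalar product $(\ ,\ )$ invariant under the Weyl group $W$. The elementary facts on root systems used below are in \cite[Ch.~VI, \S 1]{Bou}.

Let $R_L$ be the root system of the Levi subgroup $L\supset T$ of $P$, and put $\Phi=R^+\setminus R_L$. Then
\[
T_oX=\fg/\fp\simeq\bigoplus_{\alpha\in\Phi}\fg^\alpha
\]
as $T$-modules. A character $\lambda$ of $P$ is orthogonal to $R_L$ and defines a line bundle $\cL_\lambda=G\times^P k_\lambda$. The ample bundle $\det TX$ is $\cL_\kappa$, where $\kappa=\sum_{\alpha\in\Phi}\alpha$. In particular the slope $\mu(TX)$ is positive. Define the linear form
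\[
\ell(\alpha)=(\kappa,\alpha).
\]
It vanishes on $R_L$. A simple root $\alpha\notin R_L$ has non-positive product with each positive root of $R_L$, so $\ell(\alpha)\geq(2\rho,\alpha)>0$. Therefore \emph{$\Phi$ consists of the roots with $\ell>0$, and the roots of $P$ are those with $\ell\leq0$.}

A $P$-submodule $M\subset\fg/\fp$ defines a subbundle $V_M=G\times^PM$ of $TX$. Being $T$-stable, $M$ equals $\bigoplus_{\alpha\in I}\fg^\alpha$ for some $I\subset\Phi$. We write $J=\Phi\setminus I$.

\begin{proposition}\label{prop:defect}
For every $P$-submodule $M\subset\fg/\fp$,
\[
|I|-\frac{\deg V_M}{\mu(TX)}=\sum_{\alpha\in I}\sum_{\beta\in J}c(\alpha,\beta),
\qquad\text{where}\quad
c(\alpha,\beta)=(\alpha,\beta)\left(\frac1{\ell(\alpha)}-\frac1{\ell(\beta)}\right).
\]
\end{proposition}

\begin{proof}
In every characteristic, Weyl's formula gives
$\chi(X,\cL_\lambda)=\prod_{\beta\in R^+}(\lambda+\rho,\beta)/(\rho,\beta)$
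for all characters $\lambda$ of $P$ \cite[II.4.6 and II.5.10]{Ja}. The factors with $\beta\in R_L$ equal $1$. Taking the part of degree $n$ in $\lambda$, we get the self-intersection number
\begin{equation}\label{eq:volume}
(\cL_\lambda^n)=n!\prod_{\beta\in\Phi}\frac{(\lambda,\beta)}{(\rho,\beta)}.
\end{equation}
Apply this to $\kappa+t\lambda$ and compare the coefficients of $t$. Since $(\cL_\kappa^n)=n\,\mu(TX)$, the result is
\[
\deg\cL_\lambda=\mu(TX)\sum_{\beta\in\Phi}\frac{(\lambda,\beta)}{\ell(\beta)}.
\]
Now $\det V_M=\cL_\lambda$ with $\lambda=\sum_{\alpha\in I}\alpha$, while $\sum_{\beta\in\Phi}(\alpha,\beta)=\ell(\alpha)$ by definition. Hence
\[
\frac{\deg V_M}{\mu(TX)}=\sum_{\alpha\in I}\sum_{\beta\in\Phi}\frac{(\alpha,\beta)}{\ell(\beta)}
\qquad\text{and}\qquad
|I|=\sum_{\alpha\in I}\sum_{\beta\in\Phi}\frac{(\alpha,\beta)}{\ell(\alpha)}.
\]
Subtract. The terms with $\beta\in I$ cancel because $c$ is antisymmetric.
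\end{proof}

Let $F$ be the absolute Frobenius morphism. From now on we fix an integer $e\geq0$ and put
\[
q=p^e,\qquad E=(F^e)^*TX.
\]
As $F$ commutes with all morphisms of schemes, the action of $G(k)$ on $TX$ induces one on $E$. We write $gS$ for the translate of a subsheaf $S\subset E$ by $g\in G(k)$, and call $S$ \emph{$G$-stable} if $gS=S$ for all $g$. The sheaf $gS$ is isomorphic to $(g^{-1})^*S$, so it has the same rank and degree as $S$.

\begin{proposition}\label{prop:curve}
There is a morphism $f:\PP^1\to X$ such that $h^0\bigl(\PP^1,(f^*E)(-2q)\bigr)=1$.
\end{proposition}

\begin{proof}
The highest root $\theta$ involves every simple root, so it lies in $\Phi$. The associated homomorphism $\SL_2\to G$ maps the lower triangular subgroup $B_2$ into $P$, and induces an equivariant morphism $f:\PP^1=\SL_2/B_2\to X$. The bundle $f^*TX$ corresponds to the $B_2$-module $\fg/\fp$, and $df$ identifies $T\PP^1=\cO(2)$ with the subbundle whose fiber is $\fg^\theta$. Since $B_2$ is solvable, the quotient is an iterated extension of the line bundles $\cO(\langle\alpha,\theta^\vee\rangle)$ for $\alpha\in\Phi\setminus\{\theta\}$. These have degree at most $1$, because $\theta$ is long.

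Pulling back by $F^e$, we see that $f^*E$ contains $\cO(2q)$, and that the quotient is an iterated extension of line bundles of degree at most $q$. After twisting by $\cO(-2q)$, the subbundle is trivial and the quotient has no nonzero section.
\end{proof}

\section{The main result}

The hypothesis on the characteristic is that of \cite{BCM}.

\begin{assumption}
We have $p>2$ if $G$ has type $B$, $C$ or $F_4$, and $p>3$ if $G$ has type $G_2$. In types $A$, $D$, $E$ the prime $p$ is arbitrary.
\end{assumption}

\begin{Mtheorem}
Under this assumption, $E=(F^e)^*T(G/P)$ is stable for the anticanonical polarization, for every $e\geq0$. That is, $T(G/P)$ is Frobenius stable.
\end{Mtheorem}

We first treat the subbundles $V_M$, keeping the notation $I$, $J$ of the previous section. The assumption enters only through the next lemma.

\begin{lemma}\label{lem:closed}
If $\alpha\in I$, $\beta\in J$ and $\beta-\alpha$ is a root, then $\ell(\beta)>\ell(\alpha)$.
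\end{lemma}

\begin{proof}
Put $\gamma=\beta-\alpha$, and let $r$ be the largest integer such that $\alpha-r\gamma\in R$. The root vectors of a Chevalley basis satisfy $[x_\gamma,x_\alpha]=\pm(r+1)x_\beta$ \cite[Theorem 4.2.1]{Ca}. The string $\alpha-r\gamma,\dots,\alpha+\gamma$ has $r+2$ elements. A root string has at most two elements in types $A$, $D$, $E$, three in types $B$, $C$, $F_4$, and four in type $G_2$. So $r+1<p$, and the bracket is nonzero. If $\ell(\gamma)\leq0$, then $x_\gamma\in\fp$ preserves $M$, and $\beta\in I$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:inequality}
If $0\neq M\subsetneq\fg/\fp$ is a $P$-submodule, then $\mu(V_M)<\mu(TX)$.
\end{proposition}

\begin{proof}
We must show that the double sum in Proposition \ref{prop:defect} is positive. Fix $\alpha\in I$, and let $J_+$ and $J_-$ be the sets of $\beta\in J$ with $(\alpha,\beta)>0$ and $(\alpha,\beta)<0$ respectively.

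If $\beta\in J_+$, then $\beta-\alpha$ is a root, so $c(\alpha,\beta)>0$ by Lemma \ref{lem:closed}.

If $\beta\in J_-$, its reflection $\beta'=s_\alpha(\beta)$ equals $\beta+j\alpha$ for some $j\geq1$. The vectors $\beta,\beta+\alpha,\dots,\beta+j\alpha$ are roots along which $\ell$ is positive and increasing. So they lie in $\Phi$, and by Lemma \ref{lem:closed} this sequence never steps from $J$ into $I$. Hence $\beta'\in J$. Since $(\alpha,\beta')=-(\alpha,\beta)$, we have $\beta'\in J_+$ and
\[
c(\alpha,\beta)+c(\alpha,\beta')=(\alpha,\beta)\left(\frac1{\ell(\beta')}-\frac1{\ell(\beta)}\right)>0,
\]
both factors being negative.

Thus $s_\alpha$ injects $J_-$ into $J_+$, each pair so formed has a positive sum, and each remaining element of $J_+$ gives a positive term. It follows that $\sum_{\beta\in J}c(\alpha,\beta)\geq0$, with equality only if $\alpha$ is orthogonal to $J$.

It remains to see that $I$ is not orthogonal to $J$. If it were, the real span of $I$ would be a nonzero proper subspace preserved by every reflection $s_\gamma$. This is clear for $\pm\gamma\in I\cup J$. For $\gamma\in R_L$, the reflection comes from an element of $L\subset P$, so it permutes $I$. But $W$ acts irreducibly on the span of $R$, because $G$ is almost simple.
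\end{proof}

Recall that a subsheaf $V\subset E$ is \emph{saturated} if $E/V$ is torsion-free. Passing to the saturation keeps the rank and does not lower the degree.

\begin{lemma}\label{lem:frobenius}
If $0\neq V\subsetneq E$ is saturated and $G$-stable, then $\mu(V)<\mu(E)$.
\end{lemma}

\begin{proof}
The locus where $E/V$ is locally free is nonempty, open and invariant, so $V$ is a subbundle. The fiber $E_o$ is $(\fg/\fp)\otimes_kk$, with scalars extended by $a\mapsto a^q$. As $k$ is perfect, $v\mapsto v\otimes1$ is a semilinear bijection $\fg/\fp\to E_o$, and it commutes with $P(k)$. So $V_o$ is the image of a $P$-submodule $M$. The $G$-stable subbundles $V$ and $(F^e)^*V_M$ have the same fiber at $o$, hence coincide. By Proposition \ref{prop:inequality}, $\mu(V)=q\,\mu(V_M)<q\,\mu(TX)=\mu(E)$.
\end{proof}

Among the nonzero subsheaves of $E$ of maximal slope, choose one of smallest rank and call it $S$. We may take $S$ saturated. The Main Theorem is the assertion that $S=E$.

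\begin{lemma}\label{lem:sum}
There are $g_1,\dots,g_m\in G(k)$ such that $E=g_1S\oplus\dots\oplus g_mS$.
\end{lemma}

\begin{proof}
Take a direct sum $\Sigma=g_1S\oplus\dots\oplus g_mS\subset E$ with $m$ as large as possible, and let $\overline\Sigma$ be its saturation. For any $g\in G(k)$, the sheaf $N=gS\cap\Sigma$ is nonzero by the choice of $m$. In the exact sequence
\[
0\longrightarrow N\longrightarrow gS\oplus\Sigma\longrightarrow gS+\Sigma\longrightarrow0,
\]
the middle term has slope $\mu(S)$, and the outer terms, being subsheaves of $E$, have slope at most $\mu(S)$. So $\mu(N)=\mu(S)$. By minimality $N$ has the same rank as $gS$, whence $gS\subset\overline\Sigma$. Thus $\overline\Sigma$ is the saturation of $\sum_g gS$, and it is $G$-stable. Since
\[
\mu(\overline\Sigma)\geq\mu(\Sigma)=\mu(S)\geq\mu(E),
\]
Lemma \ref{lem:frobenius} gives $\overline\Sigma=E$, and these slopes are all equal.

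So $E/\Sigma$ is a torsion sheaf of degree zero, and its support $Z$ has codimension at least two. Away from $Z$, a local section of $E$ is a sum of sections $s_i$ of the $g_iS$. Each $s_i$ extends across $Z$ as a section of $E$, since $X$ is smooth. The extension lies in $g_iS$, since $E/g_iS$ is torsion-free. Hence $\Sigma=E$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Lemma \ref{lem:sum}, $S$ is locally free. With $f$ as in Proposition \ref{prop:curve}, put
\[
u(g)=h^0\bigl(\PP^1,(f^*(gS))(-2q)\bigr).
\]
The bundles $f^*(gS)$ form an algebraic family over $G$, namely the pull-back of $S$ by $(g,t)\mapsto g^{-1}f(t)$. By semicontinuity, $u$ takes a constant value $u_0$ on a dense open subset $U\subset G$. As $G$ is irreducible, we can choose $g$ with $gg_i\in U$ for all $i$. Then $E=gE=\bigoplus_i gg_iS$, and Proposition \ref{prop:curve} gives
\[
1=\sum_{i=1}^m u(gg_i)=m\,u_0.
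\]
Therefore $m=1$ and $S=E$.
\end{proof}

With $E=TX$ and $q=1$, the proof applies unchanged in characteristic zero.

\section{An example in characteristic two}

The following example shows how Lemma \ref{lem:closed}, and the theorem with it, can fail without the working assumption. Let $p=2$, let $G$ have type $B_r$ with $r\geq2$, and let $X$ be the quadric of dimension $2r-1$. In the notation of \cite{Bou},
\[
\Phi=\{\epsilon_1\}\cup\{\epsilon_1\pm\epsilon_i : 2\leq i\leq r\}.
\]
For a root $\gamma$ of $P$ and $j\geq1$, we have $\epsilon_1+j\gamma\in\Phi$ only when $j=1$ and $\gamma=\pm\epsilon_i$ with $i\geq2$. In that case $[x_\gamma,x_{\epsilon_1}]=\pm2x_{\epsilon_1+\gamma}=0$. So every root subgroup of $P$ fixes the line $M=\fg^{\epsilon_1}\subset\fg/\fp$, which is therefore a $P$-submodule. Since $\kappa=(2r-1)\epsilon_1$, the form $\ell$ is constant on $\Phi$, and $c$ vanishes identically. Proposition \ref{prop:defect} gives $\mu(V_M)=\mu(TX)$, so $TX$ is not stable. For $r=2$ this is one of the Lagrangian Grassmannians of \cite[\S 4]{BCM}.

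\end{document}
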